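# Counting tuples of lattice paths by intersections

Claude

*Autonomous unpublished manuscript*

Let $p$ walkers leave the origin together and take $n$ unit steps each, every step being E or N. Fix positive integers $\gamma_2,\dots,\gamma_p$, and agree that a point other than the origin which lies on exactly $j\ge2$ of the walks counts as $\gamma_j$ intersections. The three *standard* choices are $\gamma_j=1$ (shared points), $\gamma_j=j-1$ (repeated visits) and $\gamma_j=\binom j2$ (intersections of pairs). We ask how many $p$-tuples have $k$ intersections and end at given heights $h_1\ge\dots\ge h_p$. Let $G_p$ be the series in which this number is the coefficient of
$$t^kz^n\,y_1^{h_1-h_2}\cdots y_{p-1}^{h_{p-1}-h_p}y_p^{h_p}.$$
We treat two versions together. We put $q=1$ if all tuples are allowed, and $q=0$ if each walker must stay weakly above the next one.

For $p=2$ and $q=1$, Gessel, Goddard, Shur, Wilf and Yen [4] expressed these numbers as binomial sums, and $G_2$ is algebraic. Here we determine what happens for larger $p$. A series is *D-finite* if in each of its variables it satisfies a nontrivial linear differential equation with polynomial coefficients. It is *D-algebraic* if the same holds with nonlinear polynomial equations allowed. Multiple binomial sums have D-finite generating functions [17]. We will prove, in both versions and for every choice of the $\gamma_j$, that *$G_3$ is D-algebraic but not D-finite, and for every $p\ge4$ the series $G_p$ is not even D-algebraic.*

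In fact we will find all of the D-finite cases in a larger family. Replace $t^{\gamma_j}$ by a numerical weight $w_j$. We assume throughout that *the weights are all greater than 1, or all lie strictly between 0 and 1.* Let $Z_n(h)$ be the total weight of the tuples that end at $h=(h_1,\dots,h_p)$. Put $v_0=v_1=1$, $v_j=1/w_j$ and $c=1-v_2$. Define *special values* $v_j^*$ by $v_0^*=v_1^*=1$ and
$$v_j^*=(1-(j-1)c)\,v_{j-1}^*\quad(q=1),\qquad\qquad v_j^*=v_{j-1}^*-c\,v_{j-2}^*\quad(q=0).\tag{1}$$
Thus $v_2^*=v_2$ always. In section 1 we will see that if $v_j=v_j^*$ for all $j\le p$, then
$$Z_n(h)=\frac{v_p\,(v_2\cdots v_{p-1})^{1-q}}{(2\pi \mathrm i)^p}\oint\!\cdots\!\oint\prod_{i<j}\frac{b_i-b_j}{b_i(1-b_j)-qb_j(1-b_i)-c}\prod_{i=1}^p\frac{db_i}{b_i^{h_i+1}(1-b_i)^{n-h_i+1}}.\tag{2}$$
In sections 2 and 3 we prove the converse (Theorem 2): *for every $p$, the series $G_p$ is D-finite only if all of the weights are special.* In section 4 we prove (Theorem 3) that *if $p\ge4$ and $v_3\ne v_3^*$, then $G_p$ is not D-algebraic.*

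In section 5 we stop recording the individual endpoints. We will find (Theorem 4) that for $p\ge3$ there is still no D-finite answer for walks between opposite corners of a rectangle, or for walks with free ends.

The noncrossing walks are the friendly walkers of [6, 16]. Models with three walkers were solved in [3, 7, 11, 14], and Jensen [7] showed that one of them is D-algebraic but not D-finite. For $q=1$ the special weights are those of the log-gamma polymer, for which Brunet found a Bethe ansatz and observed that it fails for other weights (see [15]). Theorems 2 and 3 show that the obstacle lies in the numbers themselves, whatever method is used.

## 1. Derivation of the formula (2)

The methods of this section are known. Lemma 1 is a binomial identity of the kind studied by Povolotsky [12], and the nested contours are used as in [2].

Let $W$ be the set of weakly decreasing $h\in\mathbb Z^p$. A *block* of $h$ is a maximal run of equal entries. Let $V(h)$ be the product of $v_j$ over the blocks, $j$ being the length of the block, and define $V^*$ likewise from the $v_j^*$. Removing the last step of each walk gives
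$$VZ_{n+1}=TZ_n,\qquad Z_0=\delta_0.\tag{3}$$
Here $T(h,h')=0$ unless $h'$ arises from $h$ by lowering by 1 some (possibly none) of the final entries of each block. A block of length $j$ in which $r$ entries are lowered contributes the factor $\binom jr^q$ to $T(h,h')$.

For a function $f$ on $\mathbb Z^p$, let $(a_if)(h)$ be the value of $f$ with $h_i$ lowered by 1. Put $T_0=\prod(1+a_i)$ and
$$B(a,b)=c(1+a)(1+b)-a+qb.$$

**Lemma 1.** *If, for each $i$, $B(a_i,a_{i+1})f$ vanishes wherever $h_i=h_{i+1}$, then $Tf=V^*T_0f$ on $W$.*

**Proof.** A block in positions $1,\dots,j$ contributes to $T$ the factor $P_j=\sum_r\binom jr^qa_{j-r+1}\cdots a_j$. Work modulo the products of $B(a_i,a_{i+1})$, $i<j$, with polynomials in the variables other than $a_i,a_{i+1}$. It is enough to show that $P_j\equiv v_j^*A$, where $A=(1+a_1)\cdots(1+a_j)$.

If $q=1$, put $b_i=a_i/(1+a_i)$, so that $A(b_i-b_{i+1})\equiv cA$. By Pascal's rule and induction,
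$$P_j=P_{j-1}(a_2,\dots,a_j)+P_{j-1}(a_1,\dots,a_{j-1})a_j\equiv v^*_{j-1}A(1-b_1+b_j)\equiv v_j^*A.$$
If $q=0$, then $P_j$ is the sum of the monomials of $A$ in which no $a_i$, $i<j$, occurs without $a_{i+1}$. Since $a_i\equiv c(1+a_i)(1+a_{i+1})$, inclusion-exclusion gives $P_j\equiv A\sum_r\binom{j-r}r(-c)^r=v_j^*A$. ∎

Let $\mu(b)=b+c$ if $q=1$ and $\mu(b)=c/(1-b)$ if $q=0$. The denominators in the first product of (2) vanish at $b_i=\mu(b_j)$. Put $\beta_0=0$ and $\beta_{r+1}=\mu(\beta_r)$. For special weights, $1-\beta_r=v_{r+1}/v_r\neq0$ when $r<p$.

In (2), $b_i$ runs over the boundary of a union $\mathcal D_i$ of small discs about $\beta_0,\dots,\beta_{p-i}$. We choose the radii so that $1\notin\overline{\mathcal D}_1$, and so that $\mathcal D_i$ contains $\overline{\mathcal D}_j$ and $\mu(\overline{\mathcal D}_j)$ whenever $i<j$.

**Theorem 1.** *If $v_j=v_j^*$ for $j\le p$, then (2) holds and $G_p$ is D-finite. If $v_j=v_j^*$ for $j\le p-1$, then $G_p$ is D-algebraic.*

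**Proof.** Let $I_n(h)$ be the right side of (2), for all $h\in\mathbb Z^p$. Clearly $I_{n+1}=T_0I_n$. Applying $B(a_i,a_{i+1})$ cancels the denominator that links $b_i$ and $b_{i+1}$, after which the contour of $b_{i+1}$ can be enlarged to that of $b_i$. If $h_i=h_{i+1}$, the integrand is then antisymmetric in these two variables, so the integral is 0. By Lemma 1, $I_n$ satisfies the recurrence (3).

Now let $n=0$ and $h\in W$. If $h_p<0$, there is no pole in $b_p$ inside $\mathcal D_p$. If $h_1>0$, there is no pole in $b_1$ outside $\mathcal D_1$, and the integrand is $O(b_1^{-2})$. If $h=0$, we take successive residues at $b_p=\beta_0,\dots,b_1=\beta_{p-1}$ and get $I_0(0)=1$. This proves (2), for every complex $c$ with $v_2^*\cdots v_p^*\ne0$.

Summing geometric series expresses $G_p$ as the integral of a rational function over a fixed cycle. Such an integral is D-finite in its parameters, including $c$ (see [8]).

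For the second assertion, cut a tuple at the points where all $p$ walks meet, as in [4, 14]. This gives $G_p=H/(1-w_pP)$, where $H$ and $P=P(z,y_p)$ do not involve $w_p$, and $H=1$ when $y_1=\dots=y_{p-1}=0$. If $v_p^*\neq0$, then $H$ and $P$ are rational functions of the special series and its specialization. Hence $G_p$ is D-algebraic.

Finally, the existence of a differential equation of given order and degree is a Zariski-closed condition on $c$. Countably many such conditions cover all $c$ with $v_2^*\cdots v_p^*\ne0$, so one of them holds identically. This settles the case $v_p^*=0$. ∎

## 2. Expansion at $z=1$

For fixed $h$, the series $\sum_nZ_n(h)z^n$ is rational. Guttmann and Enting [5] proposed testing solvability by looking for an accumulation of the poles of such functions. Here there are only finitely many poles, and we will look instead at the Laurent expansions at $z=1$.

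Assume that the weights are not all special. Let $m\ge3$ be the least index with $v_m\ne v_m^*$, and put $\varepsilon=v_m-v_m^*$.

Our notation makes sense for any number $N\le p$ of walkers. We order $W$ coordinatewise and write $|h|=\sum h_i$. In sections 2–4, functions on $W$ vanish unless $h\ge0$. Call $h$ *strict* if its entries are distinct, and *tied* otherwise. By our assumption on the weights, $V\ne1$ at tied points. The least strict $h\ge0$ is $\rho=\rho_N=(N-1,\dots,1,0)$. We put $\nu=|\rho|=\binom N2$ and
$$\Delta=\prod_{i<j}(a_i-a_j),\qquad \mathcal B(a)=\prod_{i<j}c^{-1}B(a_j,a_i).$$
We now regard the $a_i$ as the variables of power series. If $\varphi(a)$ is antisymmetric, then the coefficients of $\mathcal B\varphi$ satisfy the hypothesis of Lemma 1, because $B(a_i,a_{i+1})\mathcal B$ is symmetric in $a_i,a_{i+1}$.

**Lemma 2.** *Let $h'<h$, and suppose every point of $W$ strictly between them is tied. Then*
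$$S(h,h'):=\sum_{h'=h^0<\dots<h^r=h}\ \prod_{i=1}^rT(h^i,h^{i-1})\prod_{i=1}^{r-1}\frac1{V(h^i)-1}\ \ne0.$$

**Proof.** If all $v_j>1$, no term is negative, and a chain of unit steps gives a positive term.

Suppose all $v_j<1$. Restrict the matrices to the interval $[h',h]$, and let $V'$ be $V$ with both end values replaced by 0. Then $S(h,h')$ is the $(h,h')$ entry of
$$(V'-T)^{-1}=-\sum_{n\ge0}(T^{-1}V')^nT^{-1}.$$
The series converges because $T^{-1}V'$ is triangular with diagonal entries in $[0,1)$. Each nonzero entry $T^{-1}(x,x')$ has the sign $(-1)^{|x|-|x'|}$, and the entries for unit steps are nonzero. For $q=1$ this holds because $T$ is the restriction of $T_0$ to symmetric functions. For $q=0$ it follows from Pieri's rules, since $T$ adds vertical strips, and so $T^{-1}$ adds horizontal strips with signs. Thus all terms have the same sign, and again a chain of unit steps contributes. ∎

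**Lemma 3.** *Let $N=m$. Then $v_m^*\ne1$, and the antisymmetrization of $\mathcal B$ is $\omega\Delta$ plus terms of higher degree, with $\omega\ne0$.*

**Proof.** Let $f(h)=[a^h]\mathcal B\Delta$ and $\bar h=(m-1,\dots,m-1)$. On $W$, $f$ vanishes unless $h\ge\rho$, and $f(\rho)=1$. Every monomial of $(T_0-1)\Delta$ has an exponent equal to $m$, so Lemma 1 gives $Tf=V^*f$ for $h\le\bar h$. Since $V^*=V$ strictly between $\rho$ and $\bar h$, we get $(v_m^*-1)f(\bar h)=S(\bar h,\rho)\ne0$. Finally, $f(\bar h)=\omega[a^{\bar h}]\Delta^2$. ∎

Put $\lambda=1/z=1+\eta$ and $T_\eta(h,h')=\eta^{|h|-|h'|}T(h,h')$. The next lemma discards $p-N$ of the walkers.

**Lemma 4.** *Let $3\le N\le p$. There is a function $g(h_1,\dots,h_N)$, whose values are rational in $\eta$, with these properties.*

(i) *The function $s=(\lambda V-T_\eta)g$ satisfies $s(h)=O(\eta^{|h|})$.*

(ii) *The order of $g(\rho)$ at $\eta=0$ is exactly $\nu-1$.*

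(iii) *If $G_p$ is D-finite, or D-algebraic, then so is $\sum_hg(h)\,y_1^{h_1-h_2}\cdots y_N^{h_N}$.*

**Proof.** Let $f(h)=\sum_nZ_n(h)\lambda^{-n-1}$, so that $(\lambda V-T)f=v_p\delta_0$. This system is triangular, and its diagonal entries vanish at $\lambda=1$ only at strict points. So $f(h)$ is regular at $\lambda=1$ unless $h\ge\rho_p$. By Lemma 2, $f(\rho_p)$ has a simple pole there. For $h\geq0$ put
$$g(h)=\eta^{|h|}f(h_1+p-N,\dots,h_N+p-N,\ p-N-1,\dots,1,0).$$
The terms of the equation for $f$ that are missing from $(\lambda V-T_\eta)g$ involve only points that are not $\ge\rho_p$. This gives (i), and (ii) is clear. The series in (iii) is obtained from $G_p$ by extracting coefficients, subtracting, multiplying by monomials, and making the birational substitution $z=1/(1+\eta)$, $y_i\to\eta^iy_i$. These operations preserve both properties (see [9] for the first). ∎

We will take either $N=m$, or $N=4$ and $m=3$. In both cases $V^*\ne1$ at tied points. This follows from Lemma 3, together with the fact that $v_4^*-1$ is $-c(6c^2-11c+6)$ or $c(c-3)$, where $0\ne c<1$.

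Identify an antisymmetric series $\varphi(a)$ with the function on $W$ that gives its coefficients at strict points and vanishes at tied points. Put
$$(\Omega\varphi)(h)=[a^h]\,\mathcal B(\eta a)\varphi(a),\qquad L=\frac{1+\eta-\prod(1+\eta a_i)}{\eta}=1-\sum a_i+O(\eta).$$
Lemma 1, with $\eta a_i$ in place of $a_i$, says that $(\lambda V^*-T_\eta)\Omega\varphi=\eta V^*\Omega(L\varphi)$.

Let $M$ be the matrix that acts as $V^*\Omega$ on functions supported at strict points, and as $\lambda V^*-T_\eta$ on functions supported at tied points. It is triangular, its diagonal entries are units of $\mathbb C[[\eta]]$, and its $(h,h')$ entry is $O(\eta^{|h|-|h'|})$. The same is then true of $M^{-1}$. Write $M^{-1}=R+R'$, where $R$ contains the rows of strict points and $R'$ those of tied points. Then
$$g=\eta^{-1}\Omega(\psi/L)+R'\sigma,\qquad\text{where}\quad\sigma=s-\lambda(V-V^*)g,\quad\psi=R\sigma.\tag{4}$$
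Indeed, $\lambda V^*-T_\eta$ sends both sides to $\sigma$. We need three facts about (4).

(a) The entry $M(h,h')$ is unchanged if $h$ and $h'$ are both translated by $(1,\dots,1)$. It is also unchanged under translation by $(1,0,\dots,0)$ if $h_1'>h_2$, and by $(1,\dots,1,0)$ if $h'_{N-1}>h_N$. This is immediate from the definitions. The same holds for $M^{-1}(h,h')$, which is a sum over chains from $h'$ to $h$.

(b) If $N=m$, that sum over chains gives $R(\rho,0)=\omega'\eta^\nu+O(\eta^{\nu+1})$, where $\omega'=S(\rho,0)/(v_m^*-1)\ne0$.

(c) We have $\psi=\alpha\eta^\nu\Delta+O(\eta^{\nu+1})$ with $\alpha\ne0$. To see this, use Lemma 4(i) and induction on $|h|$ to get $g(h)=O(\eta^{\min(|h|,\nu)})$ at tied points and $g(h)=O(\eta^{\nu-1})$ at strict ones. It follows that $\psi(h)=O(\eta^{\min(|h|,\nu+1)})$. Moreover $\psi(\rho)=\eta g(\rho)$ by (4), and Lemma 4(ii) applies.

## 3. Necessity of the special weights

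**Theorem 2.** *The series $G_p$ is D-finite if and only if $v_j=v_j^*$ for all $j\le p$.*

**Proof.** By Theorem 1, we need only consider weights that are not all special. Take $N=m$, and put $Y=a_1\cdots a_m$ and
$$F=\sum_lg(l,\dots,l)Y^l=\sum_jF_j(Y)\eta^j.$$
If $G_p$ is D-finite, so is $F$. Its differential equation in $\eta$ gives a linear recurrence for the $F_j$, and so they span a finite-dimensional space over $\mathbb C(Y)$. We will show that they do not.

Let $\operatorname{Diag}$ keep the monomials that are powers of $Y$. By a *period* we mean a linear combination of series $\operatorname{Diag}\,a^e/(1-\sum a_i)^r$ with $e\ge0$, $r\ge1$. One period is $H=\operatorname{Diag}\,\Delta^2/(1-\sum a_i)$. It is not a polynomial, since its coefficients are $\pm m!$ times the numbers of rectangular standard Young tableaux with $m$ rows.

By (a), $\psi=Rs-\lambda\varepsilon F\,R\delta_0$. Evaluate (4) at the points $(l,\dots,l)$, where $\mathcal B$ may be replaced by its antisymmetrization. The term $R'\sigma$ contributes an element of $\mathbb C[Y][[\eta]]$, plus $F$ times another such element. When we move the latter to the left, the coefficient of $F$ becomes $(v_m-1)/(v_m^*-1)+O(\eta)$, which is a unit. Hence
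$$F=P_1+\eta^\kappa(P_2+FP_3),\qquad\kappa=2\nu-1,$$
where $P_1\in\mathbb C[Y][[\eta]]$, and $P_2,P_3$ are series in $\eta$ whose coefficients are periods.

By Lemma 3, (b) and (c), at $\eta=0$ both $P_3$ and $P_2+FP_3$ are nonzero constant multiples of $H$. By induction, $F_j$ is a polynomial of degree at most $j/\kappa$ in periods, with coefficients in $\mathbb C[Y]$, and
$$F_{n\kappa}=(\text{nonzero constant})\,H^n+(\text{terms of degree less than }n).\tag{5}$$

For large $l$, the coefficient of $Y^l$ in $\operatorname{Diag}\,a^e/(1-\sum a_i)^r$ is a constant times $(ml-|e|+r-1)!/\prod(l-e_i)!$. This is $(ml)!/l!^m$ times a rational function of $l$, whose poles are simple and lie in $\frac1m\mathbb Z$. None of them is an integer, since $0\le ml<|e|$ forces $l<e_i$ for some $i$, and then the numerator vanishes too. So every period $\Gamma$ satisfies
$$P(Y\partial_Y)\Gamma=Q(Y\partial_Y)E+\text{polynomial},\qquad E=\sum_l\frac{(ml)!}{l!^m}Y^l.\tag{6}$$
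Here $P$ and $Q$ are polynomials, $P$ has simple roots in $\frac1m\mathbb Z\setminus\mathbb Z$, and $Q\ne0$ when $\Gamma=H$.

Now $E={}_{m-1}F_{m-2}(\frac1m,\dots,\frac{m-1}m;1,\dots,1;m^mY)$. Its monodromy is irreducible, because no upper and lower parameters differ by an integer [1]. So its branches span all solutions of its differential equation. One branch therefore has the following form near $Y=0$: a nonzero multiple of $E\log^{m-2}Y$, plus lower powers of the logarithm.

Continue all periods along the same path. By (6) they become elements of $\mathbb C((Y^{1/m}))[\log Y]$ of degree at most $m-2$ in $\log Y$, and $H$ has degree exactly $m-2$. By (5), $F_{n\kappa}$ has degree $n(m-2)$. Since $m\ge3$, these functions are linearly independent over $\mathbb C(Y)$. ∎

## 4. Four or more paths

**Theorem 3.** *If $p\ge4$ and $v_3\ne v_3^*$, then $G_p$ is not D-algebraic.*

We will follow the configurations in which three walkers are together and a fourth is apart from them. At a singular point we keep only the highest powers of the logarithm, a device borrowed from physics. What remains is an explicit series with rational coefficients, to which we apply the following theorem of Sibuya and Sperber [13]:

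*If $\sum c_n\xi^n\in\mathbb Q[[\xi]]$ is D-algebraic, then it has a positive $\ell$-adic radius of convergence for every prime $\ell$.*

Suppose that $G_p$ is D-algebraic, and take $N=4$, $m=3$.

**The equations.** Put $Y=a_1a_2a_3a_4$ and
$$\Phi^+(u)=\sum_{l\ge0,\,d\ge1}g(l+d,l,l,l)Y^lu^d,\qquad\Phi^-(u)=-\sum_{l\ge d\ge1}g(l,l,l,l-d)Y^lu^{-d},$$
and let $\Phi^0=\sum_l g(l,l,l,l)Y^l$. These account for all points at which $V\ne V^*$. By Lemma 4, $\Phi^+$ and $\Phi^-$ are D-algebraic in $u$.

Let $\Delta_i$ be $(-1)^{i-1}$ times the Vandermonde product of the three variables other than $a_i$. Let $\langle\cdot\rangle$ keep the monomials $Y^la_1^d$, $d\in\mathbb Z$, and rename $a_1$ as $u$. Let $\Pi^+,\Pi^0,\Pi^-$ keep the terms with $d>0$, $d=0$, $d<0$.

Call a series in $\eta$ *elementary* if its coefficient of $\eta^j$ is a finite sum of Laurent polynomials, each multiplied by 1 or by a coefficient $[u^d\eta^i]\Phi^\iota$ with $i<j$ and $\iota\in\{+,0,-\}$.

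By (a), the terms of order $\eta^j$ in the column of $M^{-1}$ at $(l+d,l,l,l)$ or $(l,l,l,l-d)$ are simply translated as $l$ and $d$ vary, provided $d>j$. The cases $d\le j$ give elementary corrections. Expand each alternant in $\psi$ along the row of the separate walker. Then (4) becomes
$$\psi=\sum_{i=1}^4\bigl(Q_i^+\Phi^+(a_i)+Q_i^-\Phi^-(a_i)\bigr)+\text{elementary},\tag{7}$$
$$U^\iota\Phi^\iota=\eta^{-1}\Pi^\iota\langle\mathcal B^\iota\psi/L\rangle+\text{elementary}.\tag{8}$$
Here $Q_i^\pm$, $U^\iota$ and $\mathcal B^\iota$ are series in $\eta$ with Laurent polynomial coefficients. We get $\mathcal B^\iota$ by antisymmetrizing $\mathcal B(\eta a)$ in the variables of the block. For $\iota=-$ we also rename the variables cyclically so that the separate walker comes first. That permutation is odd, which is the reason for the sign in $\Phi^-$.

By (b) and Lemma 3,
$$Q_i^\pm=-\varepsilon\omega'\eta^3\Delta_i+O(\eta^4),\qquad\mathcal B^\pm=\omega\eta^3\Delta_1+O(\eta^4),\qquad U^\pm=\frac{v_3-1}{v_3^*-1}+O(\eta).\tag{9}$$
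Also $\mathcal B^0=O(\eta^6)$ and $U^0=(v_4-1)/(v_4^*-1)+O(\eta)$. So (7) and (8) determine the coefficients of the powers of $\eta$ one after another.

**Passage to the singular point.** Let $r=((1+\eta)^{1/4}-1)/\eta=\frac14+O(\eta)$, so that $L(r,r,r,r)=0$. Substitute
$$a_i=r\zeta x_i,\qquad x_i=e^{\mathrm i\theta_i},\qquad x_1x_2x_3x_4=1,$$
and expand again in $\eta$. Write $\Phi_j^\iota$ for the new coefficients. They are functions of $\zeta$ and $\theta=\theta_1$, and $\langle\cdot\rangle$ is now the average over the torus with $\theta_1$ fixed.

Write $L(rx)=\sum\eta^jL_j(x)$. Then $L_0=1-\frac14\sum x_i$, and every $L_j$ is a symmetric polynomial that vanishes at $(1,1,1,1)$. Let $\|\theta\|$ be the distance to the origin on the torus. For $\frac12\le\zeta\le1$ we have
$$L_j(\zeta x)=O(1-\zeta+\|\theta\|^2),\qquad\operatorname{Re}L_0(\zeta x)\ge C^{-1}(1-\zeta+\|\theta\|^2).$$
So each coefficient of $1/L$ is $O(\|\theta\|^{-2})$, uniformly in $\zeta$.

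The operator $f\mapsto\langle\|\theta\|^{-2}f(\theta_i)\rangle$ is multiplication by $O(1+|\log|\theta||)$ if $i=1$. Otherwise it has a kernel that is $O(1/(|\theta|+|\theta'|))$. By the inequalities of Hölder and Hilbert it is continuous on $\bigcap_{1<b<\infty}L^b$, and by M. Riesz's theorem so are the $\Pi^\iota$. By induction on $j$ and dominated convergence, each $\Phi_j^\iota$ converges for $|\zeta|<1$ and has a limit in this space as $\zeta\uparrow1$.

Since $\Phi^+$ is D-algebraic, finitely many distinct monomials in the functions $(u\partial_u)^i\Phi^+$ satisfy a nontrivial linear relation over $\mathbb C[\eta,Y]$. Put $Y=r^4\zeta^4$, divide by the largest possible power of $\zeta-1$, and let $\zeta\uparrow1$. The functions $\Phi_j^+$ converge locally uniformly in $|x_1|<1$, so the limit satisfies a nontrivial differential equation over $\mathbb C[[\eta]]$. The same holds for $\Phi^-$ in $|x_1|>1$. From now on $\zeta=1$.

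**The leading logarithms.** Let $\mathcal P_n$ be the space of $2\pi$-periodic functions that are real-analytic away from $2\pi\mathbb Z$ and that, for small $\theta$, have the form
$$f(\theta)=\sum_{i=0}^nf_i^\pm(\theta)\log^i|\theta|\qquad(\pm=\operatorname{sgn}\theta).$$
We require that the $f_i^\pm$ be analytic at 0 and that $f_n^+=f_n^-$. We call this common function $\operatorname{top}_nf$. Define
$$\tau_j=\frac1{16\cdot3^j}\,[w^{j+6}]\,(1+2w+3w^2)(1+6w+27w^2)\sqrt{1+2w+9w^2}.\tag{10}$$

**Lemma 5.** *Let $f\in\mathcal P_n$.*

(i) *The functions $\Pi^\pm f$ lie in $\mathcal P_n$.*

(ii) *If $J$ is a Laurent polynomial divided by a power of $L_0$, and $J=O(\|\theta\|^{-2})$, then $\langle Jf(\theta_i)\rangle\in\mathcal P_{n+1}$.*

(iii) *There is an absolute constant $b\ne0$ such that, if $\operatorname{top}_nf=\theta^j+O(\theta^{j+1})$, then*
$$\operatorname{top}_{n+1}\sum_{i=1}^4\Bigl\langle\frac{\Delta_1(x)\Delta_i(x)f(\theta_i)}{L_0}\Bigr\rangle=b\Bigl(1-\frac{\tau_j}{n+1}\Bigr)\theta^{j+6}+O(\theta^{j+7}).$$

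**Proof.** (i) The functions $\log^i(\mp\mathrm i\theta)$, $i\le n$, span the same space as $\log^i|\theta|$ $(i\le n)$ and $\operatorname{sgn}\theta\,\log^i|\theta|$ $(i<n)$. So near 0 we can write $f=F^++F^-$, where $F^\pm$ is a polynomial of degree at most $n$ in $\log(\mp\mathrm i\theta)$ with analytic coefficients. Then
$$\Pi^+f-F^+=F^--\Pi^0f-\Pi^-f.$$
The two sides are $L^2$ boundary values of functions holomorphic above and below the real axis, respectively. By Morera's theorem both are analytic at 0. The same argument shows that $\Pi^\pm f$ continue analytically across the rest of the circle.

(ii) Let $i=2$ and $\theta'=\theta_2$. We first average over $x_3$, by residues. For $(\theta,\theta')\ne0$, $L_0$ has one root $x_3$ inside the unit circle and one outside. Their difference is $D^{1/2}$, where
$$D=(4-x_1-x_2)^2-\frac4{x_1x_2}=3\theta^2+2\theta\theta'+3\theta'^2+\cdots.$$
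Near the origin $D^{1/2}$ is asymptotic to the positive square root of this definite form. So the average of $J$ is $K=A_1+A_2D^{1/2-e}$, for an integer $e$ and Laurent polynomials $A_1,A_2$ in $x_1,x_2$.

We must study $\int K(\theta,\theta')f(\theta')\,d\theta'/2\pi$. It is analytic for $\theta\ne0$. The term $A_1$ and the range $|\theta'|\ge\delta$ contribute functions analytic at 0. Split the remaining range at $|\theta'|=C|\theta|$, where $C$ is large and $\delta$ is small.

On the inner part substitute $\theta'=\theta v$. Then $D^{1/2}/|\theta|$ is analytic and nonzero for small $\theta$ and $-C\le v\le C$. For each sign of $\theta$ we get a polynomial of degree at most $n$ in $\log|\theta|$, with meromorphic coefficients.

On the outer part $D^{1/2}/|\theta'|$ is a convergent power series in $\theta/\theta'$ and $\theta'$ with constant term $\sqrt3$. So for each sign of $\theta'$ the integrand is an absolutely convergent sum of multiples of $\operatorname{sgn}\theta'\cdot\theta^{a}\theta'^{\,d}\log^l|\theta'|$, with $a\geq0$ and $l\le n$. Integrate term by term. We again get a polynomial in $\log|\theta|$ with meromorphic coefficients, and only the terms with $d=-1$, $l=n$ produce $\log^{n+1}|\theta|$. For either sign of $\theta$, its coefficient is
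$$-\frac1{\pi(n+1)}\,[\theta'^{-1}]\ \operatorname{sgn}\theta'\cdot A_2D^{1/2-e}\operatorname{top}_nf(\theta').\tag{11}$$

Since $K=O(1/(|\theta|+|\theta'|))$, the whole integral is $O(|\log|\theta||^{n+1})$, so its coefficients have no poles. This proves (ii) for $i=2$, and by symmetry for $i=3,4$. For $i=1$ we have the product of $f$ with $\langle J\rangle\in\mathcal P_1$.

(iii) Let $J=A/L_0$ with $A$ symmetric in $x_3,x_4$. Then $e=1$, and $A_2$ is the value of $4A$ on $L_0=0$. There $x_3+x_4=4-x_1-x_2$ and $(x_3-x_4)^2=D$. If we put $\theta=3w\theta'$, the lowest homogeneous parts are
$$D\sim3\theta'^2(1+2w+9w^2),$$
$$(x_2-x_3)(x_2-x_4)\sim-3\theta'^2(1+2w+3w^2),\qquad(x_1-x_3)(x_1-x_4)\sim-\theta'^2(1+6w+27w^2).$$
Now $\sqrt{1+2w+9w^2}=1+w+4w^2-4w^3-4w^4+20w^5-12w^6+\cdots$, so
$$[w^6]\,(1+2w+3w^2)^2\sqrt{1+2w+9w^2}=16.$$
Apply (11) and omit the common factor $-4\sqrt3/\pi$. The term $i=1$ contributes $9\cdot16\,(\theta/3)^6\theta^j$. Each of the three other terms contributes $-3\cdot16\cdot3^j\tau_j\,(\theta/3)^{j+6}/(n+1)$. ∎

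Put $\Psi_j=\Phi_j^++\Phi_j^-$. By (c) and (9), the first term on the right of (8) is $O(\eta^8)$, so $\Phi_j^\pm$ is a trigonometric polynomial for $j\le7$. Apart from elementary terms, the coefficient of $\eta^j$ in that first term involves only the $\Phi_i^\pm$ with $i\le j-5$. Lemma 5 and induction therefore give
$$\Phi_j^\pm\in\mathcal P_n\quad\text{for }j\le5n+7.\tag{12}$$
For $j=5n+8$, only the leading terms (9) can contribute outside $\mathcal P_n$. Hence there are nonzero constants $b_0,b_1$ such that
$$\Psi_8\equiv b_0\Bigl\langle\frac{\Delta_1\Delta}{L_0}\Bigr\rangle\pmod{\mathcal P_0},\qquad\Psi_{5n+8}\equiv b_1\sum_i\Bigl\langle\frac{\Delta_1\Delta_i\Psi_{5n+3}(\theta_i)}{L_0}\Bigr\rangle\pmod{\mathcal P_n}\quad(n\ge1).$$
Since $\Delta=\sum_i\Delta_i\,(x_i-1)^3$, Lemma 5(iii) applies to both. For $n\ge1$ it gives
$$\operatorname{top}_n\Psi_{5n+3}=b_2b_3^n\,c_n\theta^{6n+3}+O(\theta^{6n+4}),\qquad c_n=\prod_{i=1}^n\Bigl(1-\frac{\tau_{6i-3}}i\Bigr),\tag{13}$$
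with $b_2b_3\ne0$.

We claim that $\sum c_n\xi^n$ is D-algebraic. The differential equations of $\Phi^\pm$ continue to small $\theta>0$. Sums and products of D-algebraic elements are D-algebraic, so
$$X=\theta^{-3}\sum_{j\ge4}\eta^{j-3}\Psi_j$$
satisfies a polynomial equation in $X,\theta\partial_\theta X,(\theta\partial_\theta)^2X,\dots$. We may take its coefficients in $\mathbb C[[\eta]]$, not all zero at $\eta=0$.

Give $\eta$ the weight 1 and $\log\theta$ the weight $-5$. By (12) no term of $X$ has negative weight, and differentiating a logarithm raises the weight. The part of weight 0 is
$$\theta^{-3}\sum_{n\ge1}(\eta^5\log\theta)^n\operatorname{top}_n\Psi_{5n+3}.$$
It satisfies our equation with the coefficients evaluated at $\eta=0$, and with $\eta^5\log\theta$ treated as a constant.

By (13), this part is a power series in $\theta$ and $\xi=b_3\theta^6\eta^5\log\theta$. Its constant term in $\theta$ is $b_2\sum c_n\xi^n$. That term satisfies the same equation with $6\xi\partial_\xi$ as the derivation, which proves the claim.

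**The denominators.** The numbers $t_j=16\cdot3^j\tau_j$ are integers, since $\sqrt{1+2w+9w^2}=(1+w)\sqrt{1+8w^2/(1+w)^2}$. Modulo 3 the series in (10) is
$$(1-w)^{3/2}\equiv(1-w^3)^{1/2}\equiv(1+w^3+w^6)\prod_{e\ge2}(1-w^{3^e}).$$
So $3\nmid t_{6i-3}$ whenever all ternary digits of $2i+1$, except possibly the last, are 0 or 1. Call such $i$ *good*. For good $i$, the $i$th factor of $c_n$ has 3-adic valuation at most $-(6i-3)$.

Next, $(1+2w+9w^2)^{-1/2}$ is the average over $\phi$ of $1/(1-wx)$, where $x=-1+\mathrm i\sqrt8\cos\phi$. Hence $t_j$ is the average of
$$x^j(x^2+2x+3)(x^2+2x+9)(x^2+6x+27)=-16\sin\phi\,\sin3\phi\cdot x^j(x^2+6x+27).$$
Here $|x|^2=9-8\sin^2\phi$ and $|x^2+6x+27|\le22$. Therefore
$$|\tau_j|\le22\cdot\frac2\pi\,\max_{y\ge0}\,ye^{-4jy^2/9}<\frac{10}{\sqrt j}.$$
So the $i$th factor of $c_n$ is nonzero for $i\ge3$. It is also nonzero for $i=1,2$, which are good.

That factor equals $(16i-t_j/3^j)/(16i)$ with $j=6i-3$. Either its valuation is negative, or its numerator is a nonzero integer of size $O(i)$. In both cases its valuation is at most $\log_3i+O(1)$.

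For $e\ge1$ there are at least $2^{e-1}$ good $i$ with $3^e\le2i+1<3^{e+1}$, and each has $6i-3\ge3^e$. So for $n=3^{e+1}$ the valuation of $c_n$ is at most $-2^{e-1}3^e+O(e\,3^e)$. Divided by $n$, this tends to $-\infty$. Thus $\sum c_n\xi^n$ has 3-adic radius of convergence 0, contrary to the theorem of Sibuya and Sperber. This proves Theorem 3. ∎

**Corollary.** *Let $t$ be a variable and $w_j=t^{\gamma_j}$, where the $\gamma_j$ are any positive integers. Then $G_3$ is D-algebraic but not D-finite, and $G_p$ is not D-algebraic for $p\ge4$.*

**Proof.** The proof of Theorem 1 writes $G_3$ as a rational function of $w_3$, $c$ and two functions that are D-finite in $c$, $z$ and the $y_i$. So $G_3$ is D-algebraic. Both properties survive when $t$ is given a numerical value. For $t>2$ we have $v_3^*<0<v_3$, and Theorems 2 and 3 apply. ∎

## 5. Walks that end together, or anywhere

The simplest formulas of [4] count pairs that join opposite corners of a rectangle, and pairs with free ends. The corresponding series for $p$ walkers carry less information than $G_p$, so they need a separate argument. The logarithm that appears below is familiar in the physics of three-body forces on a line [10].

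**Theorem 4.** *Let $p\ge3$ and $q=1$, and count intersections in one of the three standard ways. The generating function of the $p$-tuples that join opposite corners of a rectangle, by width, height and intersections, is not D-finite. Neither is the generating function of all $p$-tuples, by length and intersections.*

**Proof.** In the first series, set the variables for width and height equal to $z$. This preserves D-finiteness.

The matrix $T_0$ is symmetric, nonnegative and irreducible on $\mathbb Z^p/\mathbb Z(1,\dots,1)$. The coefficients of $z^n$ in our two series are the value at 0 and the sum of the values of $(V^{-1}T_0)^n\delta_0$. This function has support of polynomial size. So for fixed $t>0$ both series have radius of convergence $1/\Lambda$, where
$$\Lambda=\sup_f\frac{(f,T_0f)}{(f,Vf)},$$
and the supremum may be taken over symmetric $f\in\ell^2$.

Suppose either series is D-finite. Then $1/\Lambda$ is a root of the leading coefficient of its differential equation in $z$. Being continuous, $\Lambda$ is an algebraic function of $c=1-1/t$ for small $c>0$.

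Let $\varepsilon=v_3-v_3^*$ and $\ell=\log(1/c)$. In the three cases $\varepsilon\sim2c$, $c$ and $c^2$, and in each case $V-V^*=O(\varepsilon)$. We will find a rational function $\Lambda_1(c)$ with
$$\Lambda-\Lambda_1\asymp\varepsilon^2c^2\ell\qquad(c\downarrow0).\tag{14}$$
No algebraic function behaves in this way.

Put $b_i=\frac12+(\frac{p+1}2-i)c$, and let $f_0$ be the symmetric function equal to $\prod((1-b_i)/b_i)^{h_i}$ on $W$. By Lemma 1, $T_0f_0=\Lambda^*V^*f_0$, where $\Lambda^*=\prod(1-b_i)^{-1}$.

Let $\pi$ be the probability measure proportional to $f_0^2$. Up to a density bounded above and below, the gaps $d_1,\dots,d_{p-1}$ between consecutive walkers are independent under $\pi$, and geometric with means of order $1/c$. So the set $\mathcal T$ on which some three walkers coincide has $\pi(\mathcal T)\asymp c^2$.

Define $\Lambda_1=\Lambda^*\pi(V^*)/\pi(V)$, which is rational in $c$, and put $U=\Lambda_1V-\Lambda^*V^*$. Then $\pi(U)=0$ and $U=\Lambda^*(V-V^*)+O(\varepsilon c^2)$, and $V-V^*$ vanishes off $\mathcal T$. Writing $f=f_0\varphi$ gives
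$$\Lambda-\Lambda_1=\sup_\varphi\frac{-\mathcal E(\varphi)-\pi(U\varphi^2)}{\pi(V\varphi^2)},\tag{15}$$
where
$$\mathcal E(\varphi)=\frac1{2\|f_0\|^2}\sum_{h,h'}T_0(h,h')f_0(h)f_0(h')\bigl(\varphi(h)-\varphi(h')\bigr)^2.$$
Every step changes the gaps by bounded amounts, and some step increases any single gap by 1. So $\mathcal E(\varphi)\asymp\pi(|\nabla\varphi|^2)$, where $\nabla$ is the discrete gradient in the gaps.

For the upper bound in (14), write $\varphi=\bar\varphi+\varphi_1$ with $\bar\varphi$ constant and $\pi(\varphi_1)=0$. The Poincaré inequality for geometric variables gives $\pi(\varphi_1^2)\le Cc^{-2}\mathcal E$.

Fix all gaps except $d_i,d_{i+1}$. In the square $0\le d_i,d_{i+1}\le1/c$, the effective resistance between any two points is $O(\ell)$. Hence, with sums over that square,
$$\varphi_1(0,0)^2\le Cc^2\sum\varphi_1^2+C\ell\sum|\nabla\varphi|^2.$$
Multiply by $c^2$ and average over the other gaps. This gives $\pi(1_{\mathcal T}\varphi_1^2)\le C\ell\mathcal E$. By the Cauchy–Schwarz inequality,
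$$|\pi(U\varphi^2)|\le C|\bar\varphi|\,\varepsilon c\sqrt{\ell\mathcal E}+C\varepsilon\ell\,\mathcal E.$$
Since $\varepsilon\ell\to0$, the numerator in (15) is at most $C\bar\varphi^2\varepsilon^2c^2\ell$.

For the lower bound take $\varphi=1-\delta\varepsilon\chi$, where $\chi=\max(0,\ell-\log(1+d_1+d_2))$. Direct summation gives
$$\mathcal E(\chi)=O(c^2\ell),\qquad\pi(\chi)=O(1),\qquad\pi(|U|\chi^2)=O(\varepsilon c^2\ell^2).$$
On the part of $\mathcal T$ with exactly two zero gaps we have $V-V^*=\varepsilon>0$, and $\chi=\ell$ when those gaps are $d_1,d_2$. The rest of $\mathcal T$ has measure $O(c^3)$. Hence $\pi(U\chi)\ge C^{-1}\varepsilon c^2\ell$.

The numerator in (15) is then at least $(2C^{-1}\delta-C\delta^2)\varepsilon^2c^2\ell$, and the denominator tends to 1. A small fixed $\delta>0$ gives (14). ∎

## 6. Further remarks

For four walkers, Theorems 1–3 decide every case allowed by our assumption on the weights. The series $G_4$ is D-finite if $w_3$ and $w_4$ are both special. It is D-algebraic but not D-finite if $w_3$ is special and $w_4$ is not. In all other cases it is not D-algebraic.

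Two questions are left open. If $p\ge5$ and the first nonspecial weight has index $m$ with $4\le m<p$, we know that $G_p$ is not D-finite, but not whether it is D-algebraic. Nor have we decided whether the two series of Theorem 4 are D-algebraic when $p\ge4$.
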